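\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\CR}{\mathcal R}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathfrak e}
\newcommand{\tS}{\widetilde\Sigma}

\begin{document}

\title{Joints and the limits of the tropical Calabi--Yau theorem}
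\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical Monge--Amp\`ere equation is known not to be solvable in general within the class of locally convex functions. We show that, from dimension three on, neither a larger class of potentials nor tropical modifications can repair this. On certain smooth projective tropical varieties there are smooth volume forms of which no potential with positive curvature current dominates even a small fraction, and this persists on every alteration. The reason is that solvability implies the sharp joints theorem of incidence geometry, which matroids can violate by an unbounded factor.

In contrast, on a smooth tropicalization of an algebraic variety of any dimension, we solve the equation outside codimension two for every compactly supported volume form. An explicit hyperplane arrangement shows that such solutions cannot in general be positive in codimension two.
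\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Smooth projective tropical varieties behave in many ways like compact K\"ahler manifolds. They satisfy the hard Lefschetz theorem and the Hodge--Riemann relations, whether or not they come from algebraic geometry \cite{AHK,AP}. This paper asks whether they also satisfy the Calabi--Yau theorem, which holds both for complex and for non-Archimedean varieties \cite{Yau,BFJ}.

The question was taken up by Amini, Piquerez and Wu \cite{APW} and by Botero, Mazzon and Pille-Schneider \cite{BMPS}, with the SYZ conjecture in view. Both papers define a Monge--Amp\`ere operator on locally convex functions. It is shown in \cite{APW} that solutions are unique, that they exist on varieties which are locally the product of a matroidal curve and a vector space, and that they need not exist in dimension at least two.

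That negative result concerns one class of functions on one polyhedral space. It leaves open that a larger class might work, that a solution might appear after tropical modifications, or that the equation might be solvable up to a small loss of mass. We show that in dimension at least three none of these remedies succeeds, and we prove the weaker statement that survives for algebraic varieties.

\subsection{Weakly plurisubharmonic functions}
Let $X$ be a projective tropical variety of dimension $d$ with open part $Y\subset\R^N$. Let $g$ be a strictly convex conewise linear function on the fan of the ambient tropical toric variety. It defines a K\"ahler class $[\omega]$ on $X$ \cite[Prop.\,5.7]{APW}, whose volume we denote by $\deg(g)$. The $\omega$-psh functions of \cite{APW} are the functions $u-g$ which are bounded above, with $u$ locally convex on $Y$.

We relax local convexity as far as possible. Following \cite{BBS}, a continuous function $u$ is \emph{weakly convex} if it is convex on each facet and the weighted sum of its outgoing slopes along each face of codimension one is nonnegative (Definition~\ref{def:weak}). This only expresses that the curvature current of $u$ is positive. Write $\W(Y,g)$ for the set of weakly convex $u$ such that $u-g$ is bounded above. On the regular part $Y_{\reg}$, such a function has a real Monge--Amp\`ere measure $\MA(u)$.

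\begin{definition}\label{def:threshold}
Let $\mu$ be a compactly supported probability measure on $Y$ with $\mu(Y_{\reg})=1$. Its \emph{threshold} is
\[
\m(Y,g,\mu)=\sup\bigl\{m\ge0 \bigm| \MA(u)\ge m\mu \text{ on } Y_{\reg}\text{ for some } u\in\W(Y,g)\bigr\}.
\]
\end{definition}

Consider any pluripotential theory on $X$ whose potentials are weakly convex and whose operator is the real Monge--Amp\`ere operator on $Y_{\reg}$. If the Calabi--Yau equation $\MA(u)=\deg(g)\mu$ is solvable in that theory, then $\m(Y,g,\mu)\ge\deg(g)$.

\subsection{Obstructions to a tropical Calabi--Yau theorem}
Our main result is the following.

\begin{theoremA}[Failure for all potentials, Theorem~\ref{thm:A}]
Let $d\ge3$ and $\varepsilon>0$. There exist a matroid of rank $d+1$ with Bergman fan $\Sigma$, a K\"ahler class on the smooth projective tropical variety $\overline\Sigma$, given by a function $g$, and a smooth probability measure $\mu$ compactly supported in $\Sigma_{\reg}$, such that
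\[
\m(\Sigma,g,\mu)<\varepsilon\deg(g).
\]
The same inequality holds, for the pullbacks of $g$ and $\mu$, on every alteration of $\Sigma$, in particular after any sequence of tropical modifications.
\end{theoremA}

These matroids are not realizable. For realizable ones a second obstruction appears. We call $u$ \emph{$2$-positive} if it is a limit of piecewise smooth weakly convex functions whose curvature has nonnegative square along faces of codimension two (Definition~\ref{def:2pos}). This condition is forced once the Monge--Amp\`ere measure is required to be nonnegative on all of $Y$ (Remark~\ref{rmk:2pos}).

\begin{theoremB}[Failure for realizable varieties, Theorem~\ref{thm:B}]
Let $d\ge3$ and $\varepsilon>0$. There exist a hyperplane arrangement in $\mathbb P^d_{\Q}$ with Bergman fan $\Sigma$, and $g$, $\mu$ as above, such that no $2$-positive $u\in\W(\Sigma,g)$ satisfies $\MA(u)\ge\varepsilon\deg(g)\mu$ on $\Sigma_{\reg}$.
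\end{theoremB}

\subsection{Solutions outside codimension two}
Let $\CR\subset Y$ be the open set of points near which $Y$ is the product of a generalized tropical line and $\R^{d-1}$ \cite[Def.\,10.1]{APW}. If $Y$ is smooth, its complement has codimension at least two. Weakly convex functions are locally convex on $\CR$, so the operator of \cite{APW} is defined there. The case $\CR=Y$ is covered by \cite[Thm.\,D]{APW}.

\begin{theoremC}[Existence, Theorems~\ref{thm:perron} and~\ref{thm:alg}]
Suppose that $\CR\ne Y$, and let $\mu$ be as in Definition~\ref{def:threshold}.
\begin{enumerate}
\item For $m\ge0$, the equation $\MA(u)=m\mu$ on $\CR$ has a weakly convex solution on $Y$ with $u-g$ bounded if and only if $m\le\m(Y,g,\mu)$.
\item If $Y$ is smooth and is the tropicalization of an irreducible variety over an algebraically closed valued field, then $\m(Y,g,\mu)\ge\deg(g)$. Thus the Calabi--Yau equation is solvable outside codimension two.
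\end{enumerate}
\end{theoremC}

In (2), algebraicity cannot be dropped by Theorem A, and positivity in codimension two cannot be added by Theorem B.

We describe the idea behind Theorem A. View the elements of a matroid of rank four as planes in space, so that its flats of rank two and three are lines and points. Suppose that $L$ lines form $J$ joints, that is, points at which three of them meet like coordinate axes. Put mass $1/J$ near the ray of $\Sigma$ attached to each joint. Near that ray, the gradients of a weakly convex potential lie in a box with one side for each of the three lines. For the hyperplane class, which has volume one, the sides belonging to a given line add up to at most one. This gives
\[
\m\le \frac{2L^3}{9J^2}
\]
up to an arbitrarily small error. Solvability therefore forces $J\le\frac{\sqrt2}{3}L^{3/2}$. We construct matroids in which $J$ has order $L^{5/3}$.

\subsection{Related work and further directions}
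The bound $J=O(L^{3/2})$ in $\R^3$ is due to Guth and Katz \cite{GK}. The sharp constant $\sqrt2/3$ is due to Yu and Zhao \cite{YZ}, and Theorem~\ref{thm:joints} is a convex-analytic counterpart of their count of vanishing conditions. Guth and Suk \cite{GS} discovered that the joints theorem fails for matroids. In their examples the elements are the points. We need the dual picture, together with the three coordinate planes at each joint. This leads to a variant of the construction of Ruzsa and Szemer\'edi \cite{RS} which also avoids prisms.

The local model in Theorem B is the fan of $U_{3,4}$, which already underlies the example of \cite[\S\,11.3]{APW}. The proof of Theorem C(2) combines specialization of divisors, as in \cite{Bak,Car}, with a general position argument in the style of \cite{Mik}. A link between tropical interpolation and the real Monge--Amp\`ere equation also appears in \cite{KLSS}.

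We do not claim uniqueness in Theorem C. Our examples are not Calabi--Yau varieties, and we leave open whether the canonical measure of a maximal degeneration always has a locally convex solution on some faithful tropicalization, as assumed in \cite[Thm.\,E]{APW}.

\subsection{Organization of the paper}
Section~\ref{sec:weak} treats direct images and compactness for weakly convex functions. The joints inequality is proved in Section~\ref{sec:joints}. Theorems A, B and C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\subsection{Notation and conventions}
\begin{itemize}
\item A \emph{tropical cycle} $Y\subset\R^N$ is a finite rational polyhedral complex of pure dimension $d\ge2$ with positive integer weights $w_\sigma$ satisfying the balancing condition, up to subdivision. \emph{Ridges} are faces of dimension $d-1$. A face $\sigma$ has tangent space $T_\sigma$ and lattice $N_\sigma$.
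\item $Y$ is \emph{smooth} if it is locally a Bergman fan with weights one. It is \emph{locally irreducible} if every balanced real weight on the star of a point is a multiple of $w$. Smooth cycles are locally irreducible \cite{AHK}.
\item In the body of the paper, $g$ may be any convex conewise linear function on $\R^N$, and $\deg(g)$ is the tropical intersection number $g^d\cdot Y$.
\item $Y_{\reg}$ is the set of points near which $Y$ is an affine space. There we set $\MA(u)(U)=d!\,w\,\vol(\partial u(U))$, where $\partial u$ is the subdifferential and the dual lattice has covolume one. We use the standard properties of this measure freely \cite{Gut}.
\item $\partial_\nu$ denotes the one-sided derivative in the direction $\nu$.
\end{itemize}

\section{Weakly convex functions}\label{sec:weak}

\subsection{Definition}
A \emph{balanced frame} at a ridge $\tau$ is a family of vectors $\nu_\sigma\in T_\sigma$, indexed by the facets $\sigma\supset\tau$, such that $\nu_\sigma$ is congruent modulo $T_\tau$ to the primitive inward normal and $\sum w_\sigma\nu_\sigma=0$. Such frames exist by the balancing condition.

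\begin{definition}\label{def:weak}
A continuous function $u\colon Y\to\R$ is \emph{weakly convex} if it is convex on each facet and, for each ridge $\tau$ and almost every $y\in\tau$,
\begin{equation}\label{eq:K}
\sum_{\sigma\supset\tau}w_\sigma\,\partial_{\nu_\sigma}u(y)\ge0 .
\end{equation}
\end{definition}

If $u|_\tau$ is differentiable at $y$, sublinearity of directional derivatives gives $\partial_{\nu+z}u(y)=\partial_\nu u(y)+\partial_zu(y)$ for $z\in T_\tau$. So the definition does not depend on the frame. It does not depend on the subdivision either: a function on a polyhedron which is convex on the cells of a subdivision and satisfies \eqref{eq:K} on the walls is convex along almost every line, hence convex.

By convexity and continuity, \eqref{eq:K} is equivalent to
\[
\sum_{\sigma\supset\tau}w_\sigma\bigl(u(y+t\nu_\sigma)-u(y)\bigr)\ge0
\]
for all $y\in\operatorname{relint}\tau$ and $t>0$ with $y+t\nu_\sigma\in\operatorname{relint}\sigma$. Hence \eqref{eq:K} holds at every $y\in\operatorname{relint}\tau$ for every balanced frame, and weak convexity is preserved by sums, maxima and locally uniform limits. Locally convex functions are weakly convex, since they have local affine supports.

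\subsection{Direct images}
An \emph{alteration} of degree $\delta\ge1$ is an integral linear map $\pi\colon Y'\to Y$ between tropical cycles of dimension $d$ with $\pi_*Y'=\delta Y$. Subdivide so that no face contains a line and $\pi$ maps faces onto faces. For a face $\eta'$ of $Y'$, put $i(\eta')=[N_{\pi\eta'}:\pi N_{\eta'}]$. For the facets $\sigma'$ mapping onto a facet $\sigma$, the numbers
\[
\theta_{\sigma'}=\frac{w_{\sigma'}\,i(\sigma')}{\delta\,w_\sigma}
\]
add up to one.

\begin{lemma}\label{lem:push}
Suppose that $Y$ is locally irreducible, and let $u'\in\W(Y',g\circ\pi)$. There is a function $u\in\W(Y,g)$ whose restriction to each facet $\sigma$ is
\[
u|_\sigma=\sum_{\pi\sigma'=\sigma}\theta_{\sigma'}\;u'\circ(\pi|_{\sigma'})^{-1}.
\]
\end{lemma}

\begin{proof}
For $y'\in Y'$, the pushforward of the star of $y'$ is balanced, so it equals $\delta(y')$ times the star of $\pi(y')$ for some $\delta(y')\ge0$. On each closed facet the displayed formula therefore reads
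\[
u(y)=\delta^{-1}\sum_{\pi(y')=y}\delta(y')u'(y').
\]
Thus $u$ is well defined and continuous. It is convex on facets, and $u-g$ is bounded above.

Fix a ridge $\tau$ of $Y$, a balanced frame $(\nu_\sigma)$ and $y\in\operatorname{relint}\tau$. The fibre $\pi^{-1}(y)$ is a graph. Its vertices $y'$ correspond to the ridges $\tau'$ mapping onto $\tau$. Its edges are segments or rays, and correspond to the facets mapping onto $\tau$.

For a facet $\sigma'\supset\tau'$, define $\tilde\nu_{\sigma'}\in T_{\sigma'}$ as follows. If $\pi\sigma'$ is a facet $\sigma$, it is the lift of $\nu_\sigma$. If $\pi\sigma'=\tau$, it is the primitive vector of the corresponding edge, pointing away from $y'$. In both cases, by multiplicativity of lattice indices, $\frac{i(\sigma')}{i(\tau')}\tilde\nu_{\sigma'}$ is congruent modulo $T_{\tau'}$ to the primitive normal. The weighted sum of these vectors lies in $T_{\tau'}$, and $\pi$ sends it to a multiple of $\sum w_\sigma\nu_\sigma=0$. As $\pi$ is injective on $T_{\tau'}$, they form a balanced frame. Hence
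\begin{equation}\label{eq:vertex}
\sum_{\sigma'\supset\tau'}w_{\sigma'}\,i(\sigma')\,\partial_{\tilde\nu_{\sigma'}}u'(y')\ge0 .
\end{equation}
Summing over the vertices gives
\begin{equation}\label{eq:push}
\delta\sum_{\sigma\supset\tau}w_\sigma\,\partial_{\nu_\sigma}u(y)\ \ge\ -\sum_{y'}\ \sum_{\sigma'\ni y',\ \pi\sigma'=\tau}w_{\sigma'}\,i(\sigma')\,\partial_{\tilde\nu_{\sigma'}}u'(y').
\end{equation}
On a segment, the two inward derivatives of a convex function have nonpositive sum. On a ray of the fibre, $u'$ is convex and bounded above, so it is nonincreasing. The right-hand side is therefore nonnegative.
\end{proof}

Let $\mu$ be an absolutely continuous probability measure on $Y$ with compact support. Its \emph{pullback} $\mu'$ is the probability measure on $Y'$ equal to $\theta_{\sigma'}$ times the lift of $\mu|_\sigma$ on each facet $\sigma'$ mapping onto a facet $\sigma$, and to zero elsewhere.

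\begin{cor}\label{cor:alt}
If $Y$ is locally irreducible, then $\m(Y',g\circ\pi,\mu')\le\delta\,\m(Y,g,\mu)$.
\end{cor}

\begin{proof}
Suppose that $\MA(u')\ge m\mu'$. Then each branch $u_{\sigma'}=u'\circ(\pi|_{\sigma'})^{-1}$ satisfies $\MA(u_{\sigma'})\ge(m/\delta)\mu$ on $\sigma$. Since $\mu$ is absolutely continuous, this amounts to an almost everywhere lower bound for the Hessian determinant. By concavity of $\det^{1/d}$, it passes to the convex combination $u$ of Lemma~\ref{lem:push}.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
The functions in $\W(Y,g)$ are uniformly Lipschitz on each facet. If $Y$ is connected, $\W(Y,g)/\R$ is compact for locally uniform convergence. In particular, the threshold is then finite and attained.
\end{lemma}

\begin{proof}
Subdivide so that no face contains a line and $g$ is affine on each face. Let $\lambda\colon\R^N\to\R^{d-1}$ be an integral linear map which is injective on every ridge. Almost every fibre of $\lambda|_Y$ is a graph, with at most one edge in each facet $\sigma$. Give that edge the weight $w_\sigma[\Z^{d-1}:\lambda N_\sigma]$. The computation of \eqref{eq:vertex}, with all facets contracted, shows that weakly convex functions are subharmonic on this graph.

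Let $u\in\W(Y,g)$, and let $x$ be an interior point of an edge at which $u$ has a slope. The Laplacian of $\max\{u,u(x)\}$ on the graph is a nonnegative measure, whose atom at $x$ is at least the absolute value of that slope. Its total mass is the weighted sum of the slopes at infinity. On a ray of direction $\nu$, the slope at infinity is at most $\max\{g(\nu),0\}$. This bounds the derivative of $u$ along $T_\sigma\cap\ker\lambda$ almost everywhere, uniformly in $u$. For finitely many choices of $\lambda$, these lines span each $T_\sigma$, and the Lipschitz bound follows.

On each face, $u-g$ is convex and bounded above, so its supremum is attained at a vertex. Hence $\W(Y,g)$ is closed. We conclude by the Arzel\`a--Ascoli theorem and the weak continuity of $\MA$ on $Y_{\reg}$.
\end{proof}

\section{The joints inequality on Bergman fans}\label{sec:joints}

\subsection{Setting}\label{subsec:setting}
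Let $M_0$ be a simple matroid of rank four on $E_0$. We call its flats of rank two \emph{lines} and its flats of rank three \emph{points}. Fix $d\ge3$, and let $M$ be the matroid on $E=E_0\sqcup I$ obtained by adding a set $I$ of $d-3$ coloops. Write $\e_F\in\R^E$ for the indicator vector of $F\subset E$.

Let $\tS$ be the set of $x\in\R^E$ whose superlevel sets $\{e\mid x_e\ge t\}$ are all flats. Equivalently, the minimum of $x$ on each circuit is attained at least twice. The Bergman fan is $\Sigma=\tS/\R\e_E$. We use the faces
\[
\R_{\ge0}\e_{F_1}+\dots+\R_{\ge0}\e_{F_k}+\R^I+\R\e_E ,
\]
where $F_1\subset\dots\subset F_k$ is a chain of nonempty proper flats of $M_0$.

Let $\bar x$ be the mean of the coordinates of $x$. The function $H(x)=\bar x-\min_e x_e$ represents the hyperplane class, and $\deg(H)=1$. For $\eta>0$, the function
\[
g=H+\eta\sum_{e,f\in E}|x_e-x_f|
\]
is strictly convex on the permutohedral fan, so it defines a K\"ahler class on the canonical compactification $\overline\Sigma$. Given $\kappa>1$, for small $\eta$ we have
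\begin{equation}\label{eq:class}
g\le\kappa H,\qquad\text{hence}\quad \W(\Sigma,g)\subset\W(\Sigma,\kappa H),\qquad\text{and}\quad\deg(g)\ge1 .
\end{equation}

For a function $u$ on $\Sigma$ and a given $\kappa\ge1$, we write $v(x)=\kappa\bar x-u(x)$ for $x\in\tS$. Then $v(x+t\e_E)=v(x)+\kappa t$. For a point $q$ and a line $l\subset q$, put
\[
D_{q,l}=v(\e_q)-v(\e_l).
\]

\subsection{Two estimates}
For a basis $B$ of $M$, let $s_B\colon\R^B\to\tS$ send $x$ to the vector whose superlevel sets are the flats spanned by those of $x$. This is a continuous section of the coordinate projection. It is integral and linear on each chamber of the braid arrangement. Every face of $\tS$ lies in the image of some $s_B$.

\begin{lemma}\label{lem:apartment}
Let $u\in\W(\Sigma,\kappa H)$. Then $v\circ s_B$ is concave on $\R^B$, and its supergradients $\xi$ satisfy $\xi_b\ge0$ and $\sum_b\xi_b=\kappa$. In particular, $v\circ s_B$ is nondecreasing in each variable and $\kappa$-Lipschitz for the supremum norm, and $D_{q,l}\ge0$.
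\end{lemma}

\begin{proof}
If the coordinates of $x\in\R^B$ are distinct, the fundamental circuits show that $s_B(x)$ is the only point of $\tS$ above $x$. So $\Sigma\to\R^B/\R\e_B$ is an alteration of degree one. Since $B$ spans, $\min_Ex=\min_Bx$ on $\tS$, and therefore
\[
v\ge\kappa\min\nolimits_Bx-O(1).
\]
Fix $b\in B$ and apply Lemma~\ref{lem:push} to $\kappa x_b-v$, which differs from $u$ by a linear function. We find that $v\circ s_B$ is concave. The displayed lower bound confines its supergradients to the stated simplex.
\end{proof}

\begin{lemma}\label{lem:line}
Let $u\in\W(\Sigma,\kappa H)$. For every line $l$, we have $\sum_{q\supset l}D_{q,l}\le\kappa$.
\end{lemma}

\begin{proof}
Choose $b\in l$, and consider the ridge given by the chain $\{b\}\subset l$. The adjacent facets correspond to the points $q\supset l$, with normal vectors $\e_q-\e_l$. The sets $q\smallsetminus l$ partition $E_0\smallsetminus l$, so
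\[
\sum_{q\supset l}(\e_q-\e_l)=\e_E-\e_{l\cup I}.
\]
For almost every $y=t\e_b+s\e_l+z$, with $s,t>0$ and $z\in\R^I$, inequality \eqref{eq:K} and Lemma~\ref{lem:apartment} give
\[
\sum_{q\supset l}\partial_{\e_q-\e_l}v(y)\le\kappa-\partial_{\e_{l\cup I}}v(y)\le\kappa .
\]
The segment from $y$ to $t\e_b+s\e_q+z$ lies in a facet. By concavity,
\[
\sum_{q\supset l}\bigl(v(t\e_b+s\e_q+z)-v(y)\bigr)\le s\kappa .
\]
Now let $(s,t,z)\to(1,0,0)$.
\end{proof}

\subsection{Joints}
A \emph{joint} of a set $\mathcal L$ of lines is a point $q$ with a basis $\{b_1,b_2,b_3\}$ such that the three lines $l_i$ spanned by $\{b_j\mid j\ne i\}$ belong to $\mathcal L$.

\begin{thm}\label{thm:joints}
Suppose that $L$ lines of $M_0$ have $J\ge1$ joints. For every $\rho>0$, there is a smooth probability measure $\mu$, compactly supported in $\Sigma_{\reg}$, such that
\[
\m(\Sigma,\kappa H,\mu)\le d!\,\kappa^d\,\frac{(L+3\rho J)^3}{27J^2}.
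\]
\end{thm}

\begin{proof}
For each joint $q$, extend its basis to a basis $B=\{b_0,b_1,b_2,b_3\}\cup I$ of $M$. Normalize the coordinate of $b_0$ to be zero, and write $V(x_1,x_2,x_3,z)$ for $v\circ s_B$. Let $U_q$ be the image under $s_B$ of
\[
\{1<x_1<x_2<x_3<1+\rho\}\times(0,\rho)^I .
\]
These sets are open in distinct facets. Choose $\mu$ with mass $1/J$ in each $U_q$.

Let $u\in\W(\Sigma,\kappa H)$, and let $\xi$ be a supergradient of $V$ at a point of $U_q$. By Lemma~\ref{lem:apartment},
\[
0\le\xi_1\le V(1,x_2,x_3,z)-V(0,x_2,x_3,z)\le V(1,1,1,0)+\kappa\rho-V(0,1,1,0)=D_{q,l_1}+\kappa\rho .
\]
The analogous bounds hold for $\xi_2$ and $\xi_3$, and the remaining $d-3$ coordinates lie in $[0,\kappa]$. If $\MA(u)\ge m\mu$, it follows that
\[
\frac mJ\le\MA(u)(U_q)\le d!\,\kappa^{d-3}\prod_{i=1}^3(D_{q,l_i}+\kappa\rho).
\]
Apply the inequality of arithmetic and geometric means, sum over the joints, and use Lemma~\ref{lem:line}:
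\[
3J\Bigl(\frac{m}{d!\,\kappa^{d-3}J}\Bigr)^{1/3}\le\sum_{l\in\mathcal L}\sum_{q\supset l}D_{q,l}+3\kappa\rho J\le\kappa(L+3\rho J).\qedhere
\]
\end{proof}

\section{Failure of the tropical Calabi--Yau theorem}\label{sec:A}

\subsection{A family of graphs}
Let $p\equiv1\pmod 3$ be a prime, so that $-3$ is a square in $\F_p$. Let $Q$ be an anisotropic quadratic form on $\F_p^2$, and let $S=\{(t,Q(t))\mid t\in\F_p^2\}\subset\F_p^3$. Let $G$ be the graph on $\Z/3\times\F_p^3$ which is the union of the $p^5$ triangles
\[
T(x,a)=\{(0,x),\,(1,x+a),\,(2,x+2a)\},\qquad x\in\F_p^3,\ a\in S .
\]

\begin{lemma}\label{lem:graph}
Every edge of $G$ lies in exactly one triangle. Two vertex-disjoint triangles are joined by at most two edges.
\end{lemma}

\begin{proof}
A triangle of $G$ has vertices $(0,x)$, $(1,x+a)$, $(2,x+a+b)$, with $a$, $b$ and $(a+b)/2$ in $S$. If $a$ and $b$ lie above $t$ and $t'$, the last coordinate gives $Q(t-t')=0$, so $a=b$. Thus the $T(x,a)$ are the only triangles, and each edge determines $(x,a)$.

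Consequently, a vertex outside a triangle has at most one neighbour in it. Three edges between disjoint triangles $T(x,a)$ and $T(x',a')$ must therefore form a matching, which permutes $\Z/3$ without fixed points. After exchanging the triangles if necessary, vertex $i$ of the first is joined to vertex $i+1$ of the second. Then $S$ contains
\[
b_1=x'+a'-x,\qquad b_2=x'+2a'-x-a,\qquad b_3=\tfrac12(x+2a-x'),
\]
and these satisfy
\[
a+b_2=a'+b_1,\qquad b_1+2b_3=a'+2a .
\]
Let $a$, $a'$, $b_1$ lie above $t$, $t+r$, $t+s$. Then $b_2$ and $b_3$ lie above $t+r+s$ and $t+(r-s)/2$. The last coordinate of the first relation says that $r$ and $s$ are $Q$-orthogonal. That of the second says that $Q(s)+\frac12Q(r-s)=Q(r)$, so $Q(r)=3Q(s)$. Hence $Q(r\pm\sqrt{-3}\,s)=0$, and $r=s=0$. This gives $a=a'=b_1$ and $x=x'$, a contradiction.
\end{proof}

\subsection{The matroids}
Let $E_0$ be the edge set of $G$. For a vertex $x$, let $l_x$ be the set of edges at $x$. For a triangle $T$, put $q_T=\bigcup_{x\in T}l_x$.

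\begin{prop}\label{prop:matroid}
There is a simple matroid of rank four on $E_0$ in which the $3p^3$ sets $l_x$ are lines and the $p^5$ sets $q_T$ are distinct joints of these lines.
\end{prop}

\begin{proof}
Declare the lines to be the sets $l_x$ and the pairs of disjoint edges. Any two elements lie in exactly one line. Call a subset \emph{closed} if it contains the line through any two of its elements. Call a triple \emph{free} if it lies in no line.

Each $q_T$ is closed, because no vertex outside $T$ has two neighbours in $T$. Two different sets $q_T$ and $q_{T'}$ share no free triple. Indeed, if $T$ and $T'$ share a vertex $x$, then $q_T\cap q_{T'}=l_x$ by the first part of Lemma~\ref{lem:graph}. If they are disjoint, the intersection has at most two elements by the second part.

Consider a free triple contained in no $q_T$. If its edges are pairwise disjoint, it is closed. Otherwise it consists of two edges of some $l_x$ and an edge $e\notin l_x$. The edge $e$ meets no edge $xy$, since the triple would then lie in $q_T$ for the triangle $T$ on $xy$. So the closure of the triple is $l_x\cup\{e\}$. In both cases the closure is generated by each of its free triples.

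Declare the points to be the sets $q_T$ and these closures. They are closed proper subsets of $E_0$, and every free triple lies in exactly one of them. Hence two distinct points intersect in a line, a singleton or the empty set, and the points containing a line partition its complement. The empty set, the singletons, the lines, the points and $E_0$ thus satisfy the axioms for the flats of a simple matroid of rank four.

Finally, the three edges of $T$ form a basis of $q_T$, and their pairs span the lines $l_x$ with $x\in T$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{thm}\label{thm:A}
Let $d\ge3$, $\varepsilon>0$ and $p>d!/\varepsilon$. Let $\Sigma$ be the fan attached in Section~\ref{subsec:setting} to the matroid of Proposition~\ref{prop:matroid}. There exist $g$ defining a K\"ahler class on $\overline\Sigma$, and a smooth probability measure $\mu$ compactly supported in $\Sigma_{\reg}$, such that
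\[
\m(Y',g\circ\pi,\mu')<\varepsilon\deg(g\circ\pi)
\]
for every alteration $\pi\colon Y'\to\Sigma$, including the identity.
\end{thm}

\begin{proof}
Here $L=3p^3$ and $J=p^5$, so the bound of Theorem~\ref{thm:joints} tends to $d!/p$ as $\rho\to0$ and $\kappa\to1$. Choose $\rho$ and $\kappa>1$ making it smaller than $\varepsilon$, and choose $g$ as in \eqref{eq:class}. Then $\m(\Sigma,g,\mu)<\varepsilon\deg(g)$. For an alteration of degree $\delta$, the projection formula gives $\deg(g\circ\pi)=\delta\deg(g)$, and Corollary~\ref{cor:alt} applies.
\end{proof}

\begin{remark}
For $d=3$, the prime $p=7$ already rules out a solution. The vanishing of $\mu$ on open sets plays no role: averaging $\mu$ with any other probability measure at most doubles the threshold.
\end{remark}

\section{An obstruction in codimension two}\label{sec:B}

Let $u$ be piecewise smooth for a rational subdivision of $Y$, and let $y$ lie in the relative interior of a face $\tau$ of dimension $d-2$. After subtracting a linear function, the derivative of $u$ at $y$ descends to a conewise linear function $f_y$ on the two-dimensional star fan of $\tau$. The self-intersection number $f_y^2$ is the coefficient along $\tau$ of the square of the curvature of $u$.

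\begin{definition}\label{def:2pos}
A function is \emph{$2$-positive} if it is a locally uniform limit of piecewise smooth weakly convex functions which satisfy $f_y^2\ge0$ at all such points $y$.
\end{definition}

\begin{remark}\label{rmk:2pos}
The potentials of \cite{APW} are $2$-positive by their regularization theorem. More generally, the density along $\tau$ of the Monge--Amp\`ere measure of $u+t\|x\|^2$ is a positive multiple of $t^{d-2}f_y^2+O(t^{d-3})$. So $f_y^2\ge0$ holds in every class of piecewise smooth functions which is stable under adding smooth convex functions and has nonnegative Monge--Amp\`ere measures.
\end{remark}

For $L\ge3$, let $M_0$ be the matroid of the $2L$ planes
\[
X_0+iX_1+i^2X_2\pm X_3=0,\qquad 1\le i\le L .
\]
Adding the hyperplanes $X_4=0,\dots,X_d=0$ realizes $M$ in $\mathbb P^d_\Q$. We keep the notation of Section~\ref{sec:joints}. The two planes with index $i$ form a line $l_i$. For $i\ne j$, the set $l_i\cup l_j$ is a point, and the restriction of $M_0$ to it is $U_{3,4}$.

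\begin{lemma}\label{lem:double}
Let $u\in\W(\Sigma,\kappa H)$ be $2$-positive, and let $q=l\cup l'$ be one of these points. Then
\[
v(3\e_q)-v(\e_q)\le4\,(D_{q,l}+D_{q,l'}).
\]
\end{lemma}

\begin{proof}
First let $u$ be one of the approximating functions in Definition~\ref{def:2pos}, with no growth condition. A general point $y=s\e_q+z$, with $s>0$ and $z\in\R^I$, lies in the relative interior of a face of codimension two. The star fan there subdivides the Bergman fan of $U_{3,4}$ in $\R^q/\R\e_q$.

A unimodular refinement containing the rays of $\e_l$ and $\e_{l'}$ defines a smooth compactification of the complement of four general lines in $\mathbb P^2_{\mathbb C}$, with one boundary curve for each ray. The values of $f_y$ on the primitive vectors are the coefficients of a real boundary divisor $\Phi$ with $\Phi^2=f_y^2\ge0$. By \eqref{eq:K}, $\Phi$ has nonnegative degree on every boundary curve. The class $h$ of a line is represented by an effective boundary divisor, so $\Phi\cdot h\ge0$.

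Let $\mathcal E_l$ and $\mathcal E_{l'}$ be the total exceptional classes over the two nodes indexed by $l$ and $l'$, and put
\[
\gamma=3h-2\mathcal E_l-2\mathcal E_{l'} .
\]
Then $\gamma^2=1$ and $\gamma\cdot h=3$. The Hodge index theorem gives $\Phi\cdot\gamma\ge0$. The class $\gamma$ has degree $1$ on the four lines, $2$ on the curves of $\e_l$ and $\e_{l'}$, and $0$ on the other boundary curves. Since
\[
\e_q+\sum_{a\in q}\e_a+2(\e_l-\e_q)+2(\e_{l'}-\e_q)=0,
\]
the inequality $\Phi\cdot\gamma\ge0$ reads
\[
\partial_{\e_q}v(y)+\sum_{a\in q}\partial_{\e_a}v(y)+2\,\partial_{\e_l-\e_q}v(y)+2\,\partial_{\e_{l'}-\e_q}v(y)\le0 .
\]
The function $v$ is concave on the faces of $\tS$. We may therefore bound the four types of derivatives from below by difference quotients with steps $2$, $1$, $s$ and $s$. Letting $(s,z)\to(1,0)$, we get
\[
\tfrac12\bigl(v(3\e_q)-v(\e_q)\bigr)+\sum_{a\in q}\bigl(v(\e_q+\e_a)-v(\e_q)\bigr)\le2\,(D_{q,l}+D_{q,l'}).
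\]
This inequality passes to limits, so it holds for every $2$-positive $u$. If moreover $u\in\W(\Sigma,\kappa H)$, the sum over $a$ is nonnegative by Lemma~\ref{lem:apartment}.
\end{proof}

\begin{thm}\label{thm:B}
There is a smooth probability measure $\mu$, compactly supported in $\Sigma_{\reg}$, with the following property. If $u\in\W(\Sigma,\kappa H)$ is $2$-positive and $\MA(u)\ge m\mu$, then
\[
m\le 61\,d!\,\kappa^d\,\frac{L}{(L-1)^2}.
\]
\end{thm}

Theorem B follows by taking $\kappa=2$, $L$ large, and $g$ as in \eqref{eq:class}.

\begin{proof}
Put $\rho=1/(L-1)$. For each of the $\binom L2$ points $q=l\cup l'$, choose a basis of $q$ and define $B$ and $V$ as in the proof of Theorem~\ref{thm:joints}. Let $U_q$ be the image under $s_B$ of $\{2<x_1<x_2<x_3<3\}\times(0,\rho)^I$. Let $\mu$ have mass $\binom L2^{-1}$ in each $U_q$.

By Lemma~\ref{lem:line}, the sum of $D_{q,l}+D_{q,l'}$ over these points is at most $\kappa L$. So $D_{q,l}+D_{q,l'}\le2\kappa\rho$ for some $q$. Let $\xi$ be a supergradient of $V$ at a point of this $U_q$. Lemmas~\ref{lem:apartment} and~\ref{lem:double} give
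\[
\xi_1+\xi_2+\xi_3\le V(x_1,x_2,x_3,z)-V(1,1,1,z)\le v(3\e_q)+\kappa\rho-v(\e_q)\le9\kappa\rho .
\]
All coordinates of $\xi$ lie in $[0,\kappa]$. Hence
\[
\binom L2^{-1}m\le\MA(u)(U_q)\le d!\,\kappa^{d-3}\,\frac{(9\kappa\rho)^3}{6},
\]
which implies the bound.
\end{proof}

\section{Existence outside codimension two}\label{sec:C}

In this section $Y$ is connected, $g$ defines a K\"ahler class, and $\mu$ is as in Definition~\ref{def:threshold}.

\subsection{From subsolutions to solutions}
We first check that a weakly convex function $u$ is locally convex on $\CR$. By \cite[Prop.\,3.6]{APW}, it suffices to verify Jensen's inequality for local convex combinations $y=\sum t_\sigma x_\sigma$, where $y$ lies on the ridge $\tau$ and, after grouping terms, there is one point $x_\sigma$ in each adjacent facet. The only linear relation between the normals to $\tau$ is the balancing condition. So either the whole combination lies in $\tau$, or $t_\sigma(x_\sigma-y)=t\,w_\sigma\nu_\sigma$ for some $t>0$ and some balanced frame. In the latter case, convexity on facets and \eqref{eq:K} give the inequality.

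The measure $\MA(u)$ is thus defined on $\CR$, and is weakly continuous under locally uniform convergence \cite[\S\S\,5--6]{APW}. We shall use the following result \cite[Cor.\,10.11]{APW}. If $u$ is locally convex on a small open set $U\subset\CR$ and $\MA(u)(U)>0$, then there is a locally convex $\tilde u\ge u$ on $U$ such that $\{\tilde u>u\}$ is nonempty and relatively compact in $U$.

\begin{thm}\label{thm:perron}
Suppose that $\CR\ne Y$, and let $m\ge0$. There is a weakly convex $u$ on $Y$ with $u-g$ bounded and $\MA(u)=m\mu$ on $\CR$ if and only if $m\le\m(Y,g,\mu)$.
\end{thm}

\begin{proof}
Necessity is clear. Suppose that $m\le\m(Y,g,\mu)$. By Lemma~\ref{lem:compact}, there is $u_0\in\W(Y,g)$ with $\MA(u_0)\ge m\mu$ on $Y_{\reg}$. Replacing $u_0$ by $\max\{u_0,g-C\}$ for large $C$ does not change it near the support of $\mu$. So we may assume that $u_0-g$ is bounded.

Let $\mu_1$ be the restriction of $\mu$ to a compact subset of $Y_{\reg}$. Consider the family of $u\in\W(Y,g)$ such that
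\[
u\ge u_0,\qquad u=u_0\ \text{ on } Y\smallsetminus\CR,\qquad \MA(u)\ge m\mu_1\ \text{ on }Y_{\reg}.
\]
It is nonempty, stable under maxima, and compact by Lemma~\ref{lem:compact}. It therefore has a greatest element $u$.

On a small ball in $Y_{\reg}$, solve the Dirichlet problem with right-hand side $m\mu_1$ and boundary values $u$ \cite[Ch.\,1]{Gut}. By the comparison principle the solution dominates $u$, and gluing it to $u$ gives a member of the family. So it equals $u$, and $\MA(u)=m\mu_1$ on $Y_{\reg}$.

A point of $\CR\smallsetminus Y_{\reg}$ has a small neighbourhood $U$ disjoint from the support of $\mu_1$. If $\MA(u)(U)>0$, the result recalled above yields a larger member of the family, which is impossible. Hence $\MA(u)=m\mu_1$ on $\CR$.

Finally, let the compact set exhaust $Y_{\reg}$ and extract a convergent subsequence.
\end{proof}

\subsection{Tropicalizations of algebraic varieties}

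\begin{thm}\label{thm:alg}
Let $Y$ be the tropicalization of an irreducible subvariety $\mathbf Y\subset\mathbb G_m^N$ over an algebraically closed valued field $K$. Suppose that $Y$ is locally irreducible with all weights equal to one. Then $\m(Y,g,\mu)\ge\deg(g)$.
\end{thm}

\begin{proof}
Extending $K$, we may assume that its value group is $\R$. Write $g(x)=\max_{\alpha\in P}(-\langle\alpha,x\rangle)$ for a full-dimensional polytope $P$. Approximating $P$ from inside and rescaling, we may assume that $P$ is a lattice polytope. By Lemma~\ref{lem:compact}, we may also assume that $\mu$ has finite support, with masses $\mu_i$ at points $y_i\in Y_{\reg}$.

Let $R_k\subset K[\mathbf Y]$ be spanned by the monomials with exponents in $kP$. The closure of $\mathbf Y$ in the polarized toric variety of $P$ has degree $\deg(g)$, so
\[
\dim R_k=\deg(g)\,k^d/d!+O(k^{d-1}).
\]

\smallskip\noindent\textbf{Step 1. Specialization.}
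Let $0\ne f\in R_k$, and let $Y'\subset\R^{N+1}$ be the tropicalization of the graph of $f$ over $\{f\ne0\}$. By the Sturmfels--Tevelev formula \cite{ST,BPR}, the projection $Y'\to Y$ is an alteration of degree one. On $Y'$, the ultrametric inequality gives $-x_{N+1}\le kg+O(1)$. Lemma~\ref{lem:push}, applied to $-x_{N+1}$, produces a piecewise linear function $u_f\in\W(Y,kg)$. Its slopes are integral, because above each facet there is a single uncontracted facet, of index one.

Suppose that $f$ vanishes at a $K$-point above $y\in Y_{\reg}$. Then $f$ takes arbitrarily small nonzero values nearby, so $Y'$ contains an upward vertical ray above $y$. Some facet of $Y'$ contains an unbounded part of this ray. It maps onto a ridge $\tau\ni y$, with upward rays as fibres. The slope of $-x_{N+1}$ on these rays is $-1$, so the right-hand side of \eqref{eq:push} is positive along $\tau$. Thus $u_f$ is not affine near $y$.

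\smallskip\noindent\textbf{Step 2. Counting slopes.}
Let $k$ be large. Within distance $1/k$ of $y_i$, choose $n_i=\lfloor\mu_i(\dim R_k-1)\rfloor$ points whose $dn_i$ coordinates in an integral affine chart are linearly independent over $\Q$. Lift all these points to $\mathbf Y(K)$, and choose $0\ne f_k\in R_k$ vanishing at the lifts.

Near $y_i$ the function $u_{f_k}$ is convex, so its affine pieces are determined by their slopes. At each chosen point, two different pieces agree with $u_{f_k}$. Join their slopes by an edge. A cycle in the resulting multigraph would give a nontrivial integral linear relation between the coordinates of the points. So the multigraph is a forest, and $u_{f_k}$ has at least $n_i$ distinct integral subgradients within distance $1/k$ of $y_i$.

\smallskip\noindent\textbf{Step 3. Passing to the limit.}
After adding constants and extracting a subsequence, $u_{f_k}/k$ converges locally uniformly to some $u\in\W(Y,g)$. For large $k$, any given compact convex neighbourhood of $\partial u(y_i)$ then contains at least $n_i$ points of $k^{-1}\Z^d$. Counting lattice points and shrinking the neighbourhood, we obtain
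\[
\MA(u)(\{y_i\})=d!\,\vol(\partial u(y_i))\ge\lim_{k\to\infty}\frac{d!\,n_i}{k^d}=\deg(g)\,\mu_i .\qedhere
\]
\end{proof}

\begin{remark}
Given $L$ lines with $J$ joints in projective three-space over any field, take an essential arrangement containing the three coordinate planes at each joint. Theorems~\ref{thm:joints} and~\ref{thm:alg} give $J\le\frac{\sqrt2}{3}L^{3/2}$, which is the three-dimensional case of \cite{YZ}. That bound is asymptotically attained, so the constant in Theorem~\ref{thm:joints} is optimal for $d=3$.
\end{remark}

\end{document}
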